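\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dima}{dim_A}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\Hm}{\mathcal{H}}

\title{A short proof of the Assouad dimension dichotomy for self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fraser, Henderson, Olson and Robinson proved that a self-similar set which
affinely spans $\R^d$ has equal Hausdorff and Assouad dimensions when the
\emph{weak separation property} holds, and has Assouad dimension at least one
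when it fails. We give a short, self-contained proof of this theorem in every
dimension. When the property fails, we build large separated subsets one point
at a time, by pushing an extreme point outwards with an approximate
translation. The direction of the translation is irrelevant, so rotations and
reflections need no attention and no tangent has to be constructed. When the
property holds, a single covering inequality gives the equality of dimensions
and the positivity of the Hausdorff measure, and Ahlfors regularity follows.

\medskip
\noindent\emph{AMS Classification 2020:} 28A80 (primary); 28A78, 37C45
(secondary).
\end{abstract}

\section{Introduction}

A self-similar set is a finite union of smaller copies of itself, so one
expects it to look much the same at all places and scales. If the copies
overlap, this can be badly wrong: they may pile up and create small regions
that are far more crowded than the set as a whole. The Assouad dimension
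detects such regions. This paper gives an elementary proof of the basic theorem
about when they occur.

For a bounded set $A\subseteq\R^d$ and $\rho>0$, let $N(A,\rho)$ be the least
number of sets of diameter at most $\rho$ that cover $A$. The \emph{Assouad
dimension} $\dima F$ of a bounded set $F$ is the infimum of those $t\ge0$ for
which there is a constant $K$ such that
\begin{equation}\label{assouad}
N(A,\rho)\le K(r/\rho)^t
\quad\text{whenever } A\subseteq F,\ \diam A\le r \text{ and } 0<\rho<r<1.
\end{equation}
Using balls instead of arbitrary sets affects only the constant. One always has
$\dimh F\le\dima F\le d$, where $\dimh$ is the Hausdorff dimension; see
\cite{FraserBook} for background.

An \emph{iterated function system} (IFS) will mean a finite family
$\{S_i\}_{i\in\I}$ of similarities of $\R^d$ with ratios $c_i\in(0,1)$. Its
attractor, the unique non-empty compact set with $F=\bigcup_{i\in\I}S_i(F)$, is
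called \emph{self-similar}, and is \emph{non-trivial} if it has more than one
point. We call $F$ \emph{Ahlfors regular} if, with $s=\dimh F$, the quantity
$r^{-s}\Hm^s(F\cap B(x,r))$ is bounded away from zero and infinity for $x\in F$
and $0<r<\diam F$. Here $\Hm^s$ is Hausdorff measure and $B(x,r)$ is the closed
ball.

Under the open set condition, the work of Hutchinson \cite{Hutchinson} shows
that $F$ is Ahlfors regular, and hence that $\dima F=\dimh F$. Fraser
\cite{Fraser2014} showed that overlaps can destroy this equality. The relevant
separation condition turns out to be the one introduced by Lau and Ngai
\cite{LauNgai}, which we use in the form given by Zerner \cite{Zerner}. Let
$\I^*$ be the set of non-empty finite words over $\I$. For
$\alpha=(i_1,\dots,i_k)\in\I^*$ put $S_\alpha=S_{i_1}\circ\dots\circ S_{i_k}$
and $c_\alpha=c_{i_1}\cdots c_{i_k}$, and let
\[
\E=\{S_\alpha^{-1}\circ S_\beta:\alpha,\beta\in\I^*,\ \alpha\ne\beta\}.
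\]
The similarities of $\R^d$ form a topological group under pointwise
convergence, with identity $I$. Convergence $g_k\to g$ in this group is the
same as convergence of the linear parts $Dg_k\to Dg$ together with
$g_k(0)\to g(0)$, so it is uniform on bounded sets.

\begin{definition}
The IFS has the \emph{weak separation property} (WSP) if some neighbourhood of
$I$ is disjoint from $\E\setminus\{I\}$.
\end{definition}

We shall prove the following two results of Fraser, Henderson, Olson and
Robinson \cite[Theorems 1.3 and 1.4]{FHOR}.

\begin{theorem}\label{mainR}
Let $F\subseteq\R$ be the non-trivial attractor of an IFS. Then
$\dima F=\dimh F$ if the IFS has the WSP, and $\dima F=1$ if it does not.
\end{theorem}

\begin{theorem}\label{mainRd}
Let $F\subseteq\R^d$ be the attractor of an IFS, and suppose that no affine
hyperplane contains $F$. If the IFS has the WSP, then $F$ is Ahlfors regular
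and $\dima F=\dimh F$. If it does not, then $\dima F\ge1$.
\end{theorem}

A hyperplane in $\R$ is a point, and subsets of $\R$ have Assouad dimension at
most one. Thus Theorem \ref{mainR} is contained in Theorem \ref{mainRd}.

Most of the work in \cite{FHOR} goes into the lower bound. There, maps in $\E$
close to the identity are magnified by conjugation and then composed to produce
a long chain of points with steps of comparable length. To stop the chain from
doubling back, all its steps are made to point into one narrow cone. This
requires a spanning family of fixed points, a singular value decomposition,
several passages to subsequences, and a finite net in the compact group
generated by the orthogonal parts of the maps. The dimension is then read off
from a weak tangent. Garc\'ia \cite{Garcia} developed the same construction to
obtain a formula for $\dima F$ in terms of overlapping directions. In the line,
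where there are only two directions, Fraser and Orponen \cite{FraserOrponen}
treated graph-directed sets, finishing with a direct count of separated points,
and Angelevska, K\"aenm\"aki and Troscheit \cite{AKT} treated self-conformal
sets by an induction on pairs of nearly coincident maps. See also
\cite[Section 7.2]{FraserBook}.

We keep the ideas of magnifying by conjugation and of adding points
inductively, both of which are in \cite{FHOR}. What we change is that we do not
steer. We accept a step in whatever direction it comes, and only then decide
where to start it, namely at a point of the current configuration that is
extreme in that direction. The step then lands far from all earlier points.
This is the device behind the familiar inequality $|A+B|\ge|A|+|B|-1$ for
finite sets of vectors, and it makes all the tools just listed unnecessary. We
have not seen it used for this problem.

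For systems with the WSP, the proof in \cite{FHOR} quotes two results of Zerner
\cite{Zerner}: a bound on the multiplicity of overlaps, and the positivity of
the Hausdorff measure. Margaris, Olson and Robinson \cite{MOR} gave another
proof of the equality of dimensions. They derive the covering inequality
\eqref{cover} below using Ramsey's theorem, and then appeal to the equality of
the box and Hausdorff dimensions. We obtain the multiplicity bound from
compactness, in the spirit of \cite{BandtGraf,Zerner,AKT}, and combine
\eqref{cover} with the implicit method of McLaughlin \cite{McLaughlin} and
Falconer \cite{Falconer1989}. The ideas in this half are therefore known, but
the resulting argument is short and quotes none of these results.

Throughout the proofs $F$ is non-trivial. After conjugating the IFS by a
dilation, which changes neither hypotheses nor conclusions, we assume that
$\diam F=1$. Write $c=\min_{i\in\I}c_i$, and for $0<r<1$ consider the finite set
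of \emph{maps}
\[
\Sr_r=\{S_\alpha:\alpha\in\I^*,\ cr<c_\alpha\le r\}.
\]
For each $x\in F$ there are $i_1,i_2,\dots$ with
$x\in S_{(i_1,\dots,i_k)}(F)$ for all $k$. Stopping when the ratio first
becomes at most $r$ shows that
\begin{equation}\label{stop}
F=\bigcup_{S\in\Sr_r}S(F).
\end{equation}

Sections \ref{with} and \ref{without} prove the two halves of Theorem
\ref{mainRd} and can be read in either order. Section \ref{examples}
illustrates the construction of Section \ref{without} in the line and in the
plane.

\section{Systems which have the Weak Separation Property}\label{with}

This half of the theorem does not need the hypothesis about hyperplanes.

\begin{theorem}\label{thmwith}
If the IFS has the WSP, then $\dima F=\dimh F$ and $F$ is Ahlfors regular.
\end{theorem}

We assume the WSP for the rest of the section. It is used only in the following
lemma.

\begin{lemma}\label{mult}
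There is an integer $M\ge1$ such that, for every $r\in(0,1)$, each set
$A\subseteq F$ with $\diam A\le r$ is covered by at most $M$ of the sets
$S(F)$ with $S\in\Sr_r$.
\end{lemma}

\begin{proof}
By the WSP and the continuity of the group operations, $I$ has an open
neighbourhood $W$ such that $g^{-1}\circ h\notin\E\setminus\{I\}$ for all
$g,h\in W$. The set $\mathcal K$ of similarities $g$ with ratio in $[c,1/c]$
and $\dist(g(F),F)\le1/c$ is compact, so it is covered by finitely many
translates $f_1W,\dots,f_MW$.

Let $T_1,\dots,T_n$ be the distinct maps in $\Sr_r$ whose images of $F$ meet
$A$. These images cover $A$, by \eqref{stop}. Since
$\dist(T_j(F),T_1(F))\le r$ and all the ratios lie in $(cr,r]$, each
$T_1^{-1}\circ T_j$ belongs to $\mathcal K$. For $i\ne j$ we have
\[
(T_1^{-1}\circ T_i)^{-1}\circ(T_1^{-1}\circ T_j)
=T_i^{-1}\circ T_j\in\E\setminus\{I\},
\]
so no translate $f_kW$ contains two of these maps. Hence $n\le M$.
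\end{proof}

Every map in $\Sr_r$ has ratio at most $r$, so the lemma gives
\begin{equation}\label{cover}
N(A,\rho)\le M\,N(F,\rho/r)
\end{equation}
for all $\rho>0$, $r\in(0,1)$ and $A\subseteq F$ with $\diam A\le r$. This
allows one efficient cover of $F$ to be reused at all scales.

\begin{lemma}\label{implicit}
If $t\ge0$ and $\Hm^t(F)<1/M$, then $\dima F<t$.
\end{lemma}

\begin{proof}
The hypothesis forces $t>0$. Since Hausdorff measure can be computed with open
covers and $F$ is compact, we can write $F=A_1\cup\dots\cup A_m$ with
$\diam A_j\le r_j$, where $r_j\in(0,1)$ and $M\sum_jr_j^t<1$. Choose
$u\in(0,t)$ with $M\sum_jr_j^u\le1$, and put $a=\max_jr_j$ and $b=\min_jr_j$.

We show by induction on $k\ge0$ that
\begin{equation}\label{box}
N(F,\rho)\le(b\rho)^{-u}\quad\text{for } a^k\le\rho\le1/b.
\end{equation}
For $1\le\rho\le1/b$ the left side is $1$, which settles the case $k=0$. If
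\eqref{box} holds for $k$ and $a^{k+1}\le\rho<1$, then each $\rho/r_j$ lies in
$[a^k,1/b]$. Applying \eqref{cover} to each $A_j$ gives
\[
N(F,\rho)\le M\sum_jN(F,\rho/r_j)\le(b\rho)^{-u}M\sum_jr_j^u\le(b\rho)^{-u},
\]
as required. Substituting \eqref{box} into \eqref{cover} yields
\eqref{assouad} with exponent $u$ and constant $Mb^{-u}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmwith}]
Let $s=\dimh F$. For $t>s$ we have $\Hm^t(F)=0$, so $\dima F<t$ by Lemma
\ref{implicit}. Therefore $\dima F=s$.

It remains to prove Ahlfors regularity. Lemma \ref{implicit} with $t=s$ shows
that $\Hm^s(F)\ge1/M$. Also $\Hm^s(F)<\infty$, as for every self-similar set
\cite{Falconer1989}; we recall the reason. Given $\rho\in(0,1)$, take a maximal
family $x_1,\dots,x_n\in F$ with mutual distances greater than $2\rho$, and
choose $T_j\in\Sr_\rho$ with $x_j\in T_j(F)$. The sets $T_j(F)$ are disjoint,
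so by Moran's formula \cite[Theorem 9.3]{Falconer2003} the Hausdorff dimension
of the attractor of $\{T_1,\dots,T_n\}$ is the number $u$ for which the $u$th
powers of their ratios sum to $1$. That attractor lies in $F$, so $u\le s$ and
$n(c\rho)^s\le1$. The balls $B(x_j,2\rho)$ cover $F$, and letting $\rho\to0$
gives $\Hm^s(F)\le(4/c)^s$.

Finally, for $x\in F$ and $0<r<1$,
\[
(cr)^s\,\Hm^s(F)\le\Hm^s\big(F\cap B(x,r)\big)\le M(2r)^s\,\Hm^s(F).
\]
The lower bound holds because, by \eqref{stop}, the ball contains some $S(F)$
with $S\in\Sr_r$. The upper bound follows from Lemma \ref{mult} when $2r<1$,
and is trivial otherwise.
\end{proof}

\section{Systems which fail the Weak Separation Property}\label{without}

\begin{theorem}\label{thmwithout}
If the IFS fails the WSP and no affine hyperplane contains $F$, then
$\dima F\ge1$.
\end{theorem}

We assume these hypotheses throughout the section. The first step is to find
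approximate translations in $\E$ of any prescribed length, up to a constant
factor. Nothing is claimed about their direction.

\begin{lemma}\label{translate}
For every $\delta>0$ there are $h\in\E$ and $v\in\R^d$ such that
\[
2\delta\le\|v\|\le2\delta/c
\qquad\text{and}\qquad
\|h(x)-x-v\|\le\delta\quad\text{for all }x\in F.
\]
\end{lemma}

\begin{proof}
As the WSP fails, there is $g\in\E\setminus\{I\}$ with $\|Dg-I\|\le\delta$ in
operator norm and $\|g(x)-x\|\le\delta$ for all $x\in F$. The fixed points of
$g$ lie in a hyperplane, so $g(y)\ne y$ for some $y\in F$. Put
\[
r=\frac{\|g(y)-y\|}{2\delta}\in(0,1),
\]
and use \eqref{stop} to write $y=S_\gamma(z)$ with $z\in F$ and
$cr<c_\gamma\le r$. Define
\[
h=S_\gamma^{-1}\circ g\circ S_\gamma\in\E
\qquad\text{and}\qquad v=h(z)-z.
\]
Then $v=S_\gamma^{-1}(g(y))-S_\gamma^{-1}(y)$, so
$\|v\|=2\delta r/c_\gamma\in[2\delta,2\delta/c]$. The matrix $Dh$ is conjugate
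to $Dg$ by an orthogonal matrix, so $\|Dh-I\|\le\delta$. Since $\diam F=1$, it
follows that for $x\in F$
\[
\|h(x)-x-v\|=\|(Dh-I)(x-z)\|\le\delta. \qedhere
\]
\end{proof}

Call a set \emph{$\delta$-separated} if any two of its points are at distance
at least $\delta$.

\begin{lemma}\label{points}
For every $n\ge1$ there are $\delta>0$ and a $\delta$-separated set
$P\subseteq F$ of $n$ points with $\diam P\le3n\delta/c$.
\end{lemma}

\begin{proof}
For $n=1$ take any point of $F$ and any $\delta$. Suppose that $P$ and $\delta$
have been found for $n$, and apply Lemma \ref{translate} with this $\delta$ to
obtain $h=S_\alpha^{-1}\circ S_\beta$ and $v$. Let $e=v/\|v\|$, choose $p\in P$
to maximise $p\cdot e$, and put $q=h(p)$. For every $x\in P$,
\[
\|q-x\|\ge(q-x)\cdot e\ge(q-p)\cdot e\ge\|v\|-\delta\ge\delta,
\]
while
\[
\|q-p\|\le\|v\|+\delta\le3\delta/c.
\]
So $P\cup\{q\}$ is a $\delta$-separated set of $n+1$ points with diameter at
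most $3(n+1)\delta/c$. The point $q$ need not belong to $F$, but
\[
S_\alpha(P\cup\{q\})=S_\alpha(P)\cup\{S_\beta(p)\}\subseteq F.
\]
This set, with $c_\alpha\delta$ in place of $\delta$, has the required
properties for $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmwithout}]
Suppose that \eqref{assouad} holds with exponent $t$ and constant $K$. Given
$n$, take $P$ and $\delta$ from Lemma \ref{points}. By applying one of the maps
$S_i$ repeatedly and rescaling $\delta$ accordingly, we may assume that
$r=3n\delta/c<1$. Then
\[
n=N(P,\delta/2)\le K(6n/c)^t.
\]
Since $n$ is arbitrary, $t\ge1$.
\end{proof}

Theorems \ref{thmwith} and \ref{thmwithout} together give Theorem \ref{mainRd},
and hence Theorem \ref{mainR}.

\section{Examples}\label{examples}

\subsection{The interval as a weak tangent in the line}

When $d=1$, the proof in \cite{FHOR} also shows that magnifications of $F$ fill
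out an interval. This can be read off from the proof of Lemma \ref{points}.
Each new point is placed beyond one end of $P$ and within $3\delta/c$ of that
end, so all gaps between consecutive points of $P$ lie in
$[\delta,3\delta/c]$. For $n\ge2$, let $T_n$ be a similarity taking the convex
hull of the $n$-point set $P$ onto $[0,1]$. The gaps of $T_n(P)$ have length at
most $3/(c(n-1))$. Thus $T_n(F)\cap[0,1]\to[0,1]$ in the Hausdorff metric, that
is, $[0,1]$ is a weak tangent of $F$.

\subsection{An irrational rotation in the plane}

Identify $\R^2$ with $\mathbb C$, let $\theta/\pi$ be irrational, and consider
\[
S_1(z)=z/5,\qquad S_2(z)=e^{i\theta}z/5,\qquad S_3(z)=(z+4)/5.
\]
The attractor contains the non-collinear points $0$, $1$ and $e^{i\theta}/5$.
The maps $g_n=S_1^{-n}\circ S_2^n$ are the rotations $z\mapsto e^{in\theta}z$,
which accumulate at $I$ without equalling it. The WSP therefore fails, and
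\[
\dimh F\le\log3/\log5<1\le\dima F.
\]
The conjugates used in Lemma \ref{translate}, with $y=1$, are
\[
S_3^{-m}\circ g_n\circ S_3^m(z)=z+5^m(e^{in\theta}-1)+(e^{in\theta}-1)(z-1).
\]
The choice of $n$ makes the last term small on $F$, and the choice of $m$ then
sets the length of the translation. In other words, a tiny rotation about $0$
looks like a translation when magnified near $1$.

Here Garc\'ia's theorem \cite{Garcia} gives the stronger conclusion
$\dima F=2$. That conclusion depends on knowing which directions occur, and our
argument, which ignores them, does not recover it. Under the hypotheses of
Theorem \ref{thmwithout} alone, the bound $1$ cannot be replaced by any larger
constant; see \cite[Section 4.1]{FHOR}.

\begin{thebibliography}{99}

\bibitem{AKT} J. Angelevska, A. K\"aenm\"aki and S. Troscheit, Self-conformal
sets with positive Hausdorff measure, \emph{Bull. Lond. Math. Soc.} \textbf{52}
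(2020), 200--223.

\bibitem{BandtGraf} C. Bandt and S. Graf, Self-similar sets 7. A
characterization of self-similar fractals with positive Hausdorff measure,
\emph{Proc. Amer. Math. Soc.} \textbf{114} (1992), 995--1001.

\bibitem{Falconer1989} K. J. Falconer, Dimensions and measures of quasi
self-similar sets, \emph{Proc. Amer. Math. Soc.} \textbf{106} (1989), 543--554.

\bibitem{Falconer2003} K. J. Falconer, \emph{Fractal Geometry: Mathematical
Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem{Fraser2014} J. M. Fraser, Assouad type dimensions and homogeneity of
fractals, \emph{Trans. Amer. Math. Soc.} \textbf{366} (2014), 6687--6733.

\bibitem{FraserBook} J. M. Fraser, \emph{Assouad Dimension and Fractal
Geometry}, Cambridge University Press, 2020.

\bibitem{FHOR} J. M. Fraser, A. M. Henderson, E. J. Olson and J. C. Robinson,
On the Assouad dimension of self-similar sets with overlaps, \emph{Adv. Math.}
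\textbf{273} (2015), 188--214; arXiv:1404.1016.

\bibitem{FraserOrponen} J. M. Fraser and T. Orponen, The Assouad dimensions of
projections of planar sets, \emph{Proc. Lond. Math. Soc.} \textbf{114} (2017),
374--398.

\bibitem{Garcia} I. Garc\'ia, Assouad dimension and local structure of
self-similar sets with overlaps in $\R^d$, \emph{Adv. Math.} \textbf{370}
(2020), 107244; arXiv:1909.03148.

\bibitem{Hutchinson} J. E. Hutchinson, Fractals and self-similarity,
\emph{Indiana Univ. Math. J.} \textbf{30} (1981), 713--747.

\bibitem{LauNgai} K.-S. Lau and S.-M. Ngai, Multifractal measures and a weak
separation condition, \emph{Adv. Math.} \textbf{141} (1999), 45--96.

\bibitem{MOR} A. Margaris, E. J. Olson and J. C. Robinson, On the Assouad
dimension of differences of self-similar fractals, arXiv:1910.01835.

\bibitem{McLaughlin} J. McLaughlin, A note on Hausdorff measures of
quasi-self-similar sets, \emph{Proc. Amer. Math. Soc.} \textbf{100} (1987),
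183--186.

\bibitem{Zerner} M. P. W. Zerner, Weak separation properties for self-similar
sets, \emph{Proc. Amer. Math. Soc.} \textbf{124} (1996), 3529--3539.

\end{thebibliography}

\end{document}
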